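\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\mcL{\mathcal{L}}
\def\mcZ{\mathcal{Z}}
\def\fka{\mathfrak{a}}
\def\fkb{\mathfrak{b}}
\def\fkc{\mathfrak{c}}
\def\fkf{\mathfrak{f}}
\def\fkg{\mathfrak{g}}
\def\fkh{\mathfrak{h}}
\def\fkq{\mathfrak{q}}
\def\fkr{\mathfrak{r}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vertex}{V}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{Real Zeros of Random Sparse Polynomial Systems,\\One Equation at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
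\maketitle

\begin{abstract}
Take $n$ real polynomials in $n$ variables, with $t_1,\ldots,t_n$ terms and independent centered Gaussian coefficients. Erg\"ur, Telek and Tonelli-Cueto proved that they have on average at most $4^{-n}V\prod_k(t_k-1)$ common positive zeros, where $V\leq\prod_kt_k$ counts the vertices of a polyhedron built from the exponents and the variances. We give a short proof of this theorem by induction on $n$. It rests on an inequality between probabilities of sign changes, and it needs no Rice formula, integral geometry or random determinants. The same argument gives the bound $4^{-n}\prod_kt_k(t_k-1)$ for independent coefficients with arbitrary symmetric unimodal densities.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC) 2020}\\
14P05, 60D05

\section{Introduction}

When the unknowns of a polynomial system are lengths or concentrations, only its positive solutions are of use. Counting complex solutions says little about these: a trinomial $aX^d+bX+c$ of degree $d$ has $d$ complex zeros, of which at most two are positive. Khovanski\u{\i}~\cite{khovanskii} proved that, in any number of variables, the number of regular positive zeros admits a bound that depends on the number of monomials and not on their degrees. His bound and its improvement by Bihan and Sottile~\cite{bihansottile} are exponential in the square of the number of monomials. A question going back to Kushnirenko asks whether, for a fixed number of variables, a polynomial bound holds.

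For random systems the answer is yes. B\"urgisser, Erg\"ur and Tonelli-Cueto~\cite{BET} showed this for Gaussian equations that share their support and their variances. B\"urgisser~\cite{burgisser} allowed different supports, with all variances equal to one. Erg\"ur, Telek and Tonelli-Cueto~\cite{ETT} then treated arbitrary supports and variances. All three papers start from a formula of integral geometry for the expected number of zeros. We prove the main theorem of~\cite{ETT}, with the same constant, without such a formula.

We write $\mcZ(f,\Omega)$ for the set of zeros of $f$ in $\Omega$, and $\mcZ_r(f,\Omega)$ for the set of \emph{regular} zeros, those at which the derivative of $f$ is invertible. The open positive orthant is $\bbR^n_+$. We begin with the version of the theorem that involves only the numbers of terms.

\begin{theo}[{\cite[Theorem~1.1]{ETT}}]\label{theo:simple}
Let $A_1,\ldots,A_n$ be non-empty finite subsets of $\bbR^n$, and put $t_k:=\#A_k$. Define $\fkf=(\fkf_1,\ldots,\fkf_n)$ by
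\[
\fkf_k=\sum_{\alpha\in A_k}\fkf_{k,\alpha}X^\alpha,
\]
with independent centered Gaussian coefficients $\fkf_{k,\alpha}$ of arbitrary variances $v_{k,\alpha}>0$. Then
\begin{equation}\label{eq:simple}
\bbE\,\#\mcZ(\fkf,\bbR^n_+)\leq\frac{1}{4^n}\prod_{k=1}^nt_k(t_k-1).
\end{equation}
\end{theo}

\subsection{The Main Theorem in Its Full Form}

Lift each exponent $\alpha\in A_k$ to the height $\ell_k(\alpha):=\frac12\ln v_{k,\alpha}$, and form the \emph{upper envelope}
\[
\mcL(A_k,\ell_k):=\conv\{(\ell_k(\alpha)-s,\alpha)\mid\alpha\in A_k,\ s\geq0\}\subset\bbR\times\bbR^n.
\]
We denote by $\vertex(Q)$ the number of vertices of a polyhedron $Q$. Sums of polyhedra are Minkowski sums.

\begin{theo}[{\cite[Theorem~1.9 and Proposition~3.1]{ETT}}]\label{theo:main}
Let $\fkf$ be as in Theorem~\ref{theo:simple}. Almost surely all its positive zeros are regular, and
\begin{equation}\label{eq:main}
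\bbE\,\#\mcZ(\fkf,\bbR^n_+)\leq\frac{1}{4^n}\vertex\left(\sum_{k=1}^n\mcL(A_k,\ell_k)\right)\prod_{k=1}^n(t_k-1).
\end{equation}
\end{theo}

\begin{remark}
Suppose that $v_{k,\alpha}\leq1$ throughout, with equality when $\alpha$ is a vertex of $P_k:=\conv(A_k)$. Then $\mcL(A_k,\ell_k)=(-\infty,0]\times P_k$, so the vertex count in \eqref{eq:main} is $\vertex(P_1+\cdots+P_n)$. This case is \cite[Theorem~1.3]{ETT}.
\end{remark}

\begin{remark}
A separate bound, $(n+1)4^{-n}\binom{t}{n+1}$, is stated in \cite[Theorem~1.5]{ETT} for equal supports of size $t$. We do not recover it, and it cannot hold as printed. For the support $\{0,e_1,\ldots,e_n\}$ and unit variances, the system is linear and its solution is equally likely to lie in each orthant. The expectation is then $2^{-n}$, which exceeds $(n+1)4^{-n}$ for $n\geq2$. Theorems~\ref{theo:simple} and~\ref{theo:main} are not affected.
\end{remark}

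\subsection{Random Fewnomials with Unimodal Coefficients}

The Gaussian law matters in only one lemma of our proof. As a result, a few more lines give the following extension, which we have not found in the literature. In one variable, densities of this kind were used by Briquel and B\"urgisser~\cite{briquelburgisser}.

\begin{theo}\label{theo:unimodal}
The bound \eqref{eq:simple} holds whenever the $\fkf_{k,\alpha}$ are independent and each has an even density that is non-increasing on $(0,\infty)$. These densities may differ from one another and need not have finite moments.
\end{theo}

\subsection{Overview of the Proof and Its Sources}

We cut the orthant into cells on which, in each equation, one fixed term has the largest variance. Inside a cell, the first $n-1$ equations define a curve, and the zeros of the system are the sign changes of the last equation along it. On average, this equation changes sign no more often than do, in total, the $t_n-1$ binomials that pair its dominant term with another term. Each binomial vanishes somewhere in the cell with probability at most $1/4$. When it does, its zero set is a hyperplane in logarithmic coordinates, on which we face the same problem in dimension $n-1$. So the $k$th equation costs a factor $(t_k-1)/4$.

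The cells are those of~\cite{ETT}, which extend the normal cones used in~\cite{burgisser}. The idea of comparing with binomials, the resulting probability $1/4$, and the scalar inequality \eqref{eq:cauchy} also come from~\cite{ETT}. There the comparison is reached by writing an $n$-dimensional Rice integral, expanding its random determinant by the Cauchy--Binet formula, and estimating each term for Gaussian vectors in subspaces that vary with the point. Our contribution is to compare the signs of a single equation at two points and then induct on the dimension, which removes all three steps.

Counting random zeros through sign changes on a grid is classical~\cite{erdosofford}, and cutting a curve into small pieces is the Buffon needle argument of Edelman and Kostlan~\cite{edelmankostlan}. Inequalities that alter one equation of a random system can also be drawn from mixed volume formulas~\cite{akhiezerkazarnovskii}, as in Malajovich's subadditivity theorem~\cite[Theorem~1.6]{malajovich}. We use none of these results. Beyond basic calculus and probability, the proof of Theorem~\ref{theo:main} needs only Sard's theorem and the fact that a connected curve is a line or a circle.

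\subsection*{Organization}
Section~\ref{sec:comparison} compares one equation with its binomials along a curve. The induction is carried out in Section~\ref{sec:main}, which proves Theorems~\ref{theo:simple} and~\ref{theo:main}. Theorem~\ref{theo:unimodal} is proved in Section~\ref{sec:unimodal}.

\section{A Comparison Inequality for Zeros on a Curve}\label{sec:comparison}

Let $\fkc_0,\ldots,\fkc_m$ be independent standard Gaussian variables. For $y\in[0,1]^m$, put
\[
\fkh(y):=\fkc_0+\sum_{j=1}^m\fkc_jy_j\qquad\text{and}\qquad\fkb_j(y):=\fkc_0+\fkc_jy_j\quad(1\leq j\leq m).
\]
By a \emph{curve} we mean a smooth one-dimensional submanifold of $\bbR^n$ without boundary, possibly empty or disconnected.\footnote{All zero counts in this paper are measurable. The coefficient vectors giving at least $p$ zeros, or $p$ regular zeros, form the projection of a locally closed subset of a Euclidean space, hence a countable union of compact sets.}

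\begin{prop}\label{prop:curve}
For every curve $\Gamma$ and every smooth map $u:\Gamma\to[0,1]^m$,
\[
\bbE\,\#\mcZ_r(\fkh\circ u,\Gamma)\leq\sum_{j=1}^m\bbE\,\#\mcZ(\fkb_j\circ u,\Gamma).
\]
\end{prop}

We obtain this by summing a two-point inequality along the curve.

\begin{lem}\label{lem:twopoints}
For all $y,z\in[0,1]^m$,
\[
\bbP\bigl(\fkh(y)\fkh(z)<0\bigr)\leq\sum_{j=1}^m\bbP\bigl(\fkb_j(y)\fkb_j(z)<0\bigr).
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
The curve has countably many components, each diffeomorphic to $\bbR$ or to a circle \cite[Appendix]{milnor}. Almost surely $\fkh\circ u$ has no zero in a given countable set, so we may delete a point from each circle. As both sides are additive over components, it suffices to treat $\Gamma=\bbR$.

For a smooth $h:\bbR\to\bbR$, let $S_N(h)$ be the number of $i\in\bbZ$ with $h(\frac iN)h(\frac{i+1}N)<0$. The intermediate value theorem gives $S_N(h)\leq\#\mcZ(h,\bbR)$. If $h$ has no rational zero, as is almost surely the case for $\fkh\circ u$, then $\#\mcZ_r(h,\bbR)\leq\liminf_NS_N(h)$. Indeed, any finitely many regular zeros lie, for large $N$, in the interiors of distinct grid intervals on which $h$ is strictly monotone. By Fatou's lemma, and Lemma~\ref{lem:twopoints} applied to each pair $u(\frac iN),u(\frac{i+1}N)$,
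\begin{align*}
\bbE\,\#\mcZ_r(\fkh\circ u,\bbR)&\leq\liminf_{N\to\infty}\bbE\,S_N(\fkh\circ u)\\
&\leq\liminf_{N\to\infty}\sum_{j=1}^m\bbE\,S_N(\fkb_j\circ u)\leq\sum_{j=1}^m\bbE\,\#\mcZ(\fkb_j\circ u,\bbR).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twopoints}]
Walk from $y$ to $z$ in $m$ steps, replacing $y_j$ by $z_j$ in the $j$th step. Almost surely $\fkh$ is non-zero at all the points visited, so a sign change between $y$ and $z$ forces a sign change in some step. It is therefore enough to bound the probability of a sign change in step $j$ by $\bbP(\fkb_j(y)\fkb_j(z)<0)$.

In this step $\fkh$ goes from $\fka+\fkc_jy_j$ to $\fka+\fkc_jz_j$, where
\[
\fka:=\fkc_0+\sum_{i<j}\fkc_iz_i+\sum_{i>j}\fkc_iy_i
\]
is a centered Gaussian, independent of $\fkc_j$, with standard deviation $r\geq1$. Thus $\fkh$ changes sign exactly when $-\fka/\fkc_j$ lies strictly between $y_j$ and $z_j$, while $\fkb_j$ changes sign exactly when $-\fkc_0/\fkc_j$ does. These quotients of independent Gaussians are Cauchy variables of scales $r$ and $1$. At every $s\in[0,1]$ their densities satisfy
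\begin{equation}\label{eq:cauchy}
\frac{r}{\pi(r^2+s^2)}\leq\frac{1}{\pi(1+s^2)},
\end{equation}
because $r^2+s^2-r(1+s^2)=(r-1)(r-s^2)\geq0$. Since $y_j,z_j\in[0,1]$, the lemma follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

For the induction we need a class of systems that is stable under restriction to hyperplanes. We take the systems $\fkg=(\fkg_1,\ldots,\fkg_n)$ of the form
\begin{equation}\label{eq:normalized}
\fkg_k(x)=\fkc_{k,0}+\sum_{j=1}^{m_k}\fkc_{k,j}\,e^{\lambda_{k,j}(x)},
\end{equation}
where the $\fkc_{k,j}$ are independent standard Gaussians and the $\lambda_{k,j}:\bbR^n\to\bbR$ are affine functions. These functions may be constant or repeated.

\begin{prop}\label{prop:generic}
Let $W\subset\bbR^n$ be a finite union of affine hyperplanes. Almost surely, every zero of $\fkg$ is regular and lies outside $W$.
\end{prop}

\begin{prop}\label{prop:cell}
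Let $\Omega\subseteq\bbR^n$ be an open set on which all the $\lambda_{k,j}$ are non-positive. Then
\[
\bbE\,\#\mcZ(\fkg,\Omega)\leq\prod_{k=1}^n\frac{m_k}{4}.
\]
\end{prop}

\begin{proof}[Proof of Theorems~\ref{theo:simple} and~\ref{theo:main}]
Put $L_{k,\alpha}(x):=\ell_k(\alpha)+\alpha^Tx$. In the coordinates $x_i=\ln X_i$ we have $\fkf_k=\sum_{\alpha\in A_k}\fkc_{k,\alpha}e^{L_{k,\alpha}(x)}$, with independent standard Gaussians $\fkc_{k,\alpha}$. To each $a=(\alpha_1,\ldots,\alpha_n)\in A_1\times\cdots\times A_n$ attach the open cell
\[
\Omega_a:=\{x\in\bbR^n\mid L_{k,\alpha}(x)<L_{k,\alpha_k}(x)\text{ for all }k\text{ and all }\alpha\in A_k\setminus\{\alpha_k\}\}.
\]
The cells cover $\bbR^n\setminus W$, where $W$ is the union of the hyperplanes $\{L_{k,\alpha}=L_{k,\beta}\}$ over all $k$ and all distinct $\alpha,\beta\in A_k$.

Dividing each $\fkf_k$ by $e^{L_{k,\alpha_k}}$ preserves the zeros and their regularity. It gives a system of the form \eqref{eq:normalized}, with $m_k=t_k-1$, whose exponents are negative on $\Omega_a$. By Proposition~\ref{prop:generic}, almost surely every zero is regular and lies in a cell. By Proposition~\ref{prop:cell}, each cell contains on average at most $4^{-n}\prod_k(t_k-1)$ zeros. There are $\prod_kt_k$ tuples $a$, which proves \eqref{eq:simple}.

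For \eqref{eq:main} we count only the non-empty cells. If $x\in\Omega_a$, then the linear functional $(s,w)\mapsto s+w^Tx$ has the unique maximizer $p_k:=(\ell_k(\alpha_k),\alpha_k)$ on $\mcL(A_k,\ell_k)$. Hence $p_1+\cdots+p_n$ is a vertex of $\sum_k\mcL(A_k,\ell_k)$, and it has no other expression as a sum of one point from each summand. This vertex therefore determines $a$, so there are at most as many non-empty cells as vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Write $\fkg=\fkc+F$ with $\fkc:=(\fkc_{1,0},\ldots,\fkc_{n,0})$, and condition on $F$. The claim can fail only if $-\fkc$ is a critical value of $F$ or belongs to $F(W)$. By Sard's theorem \cite[\S2]{milnor}, a smooth map sends the points where its derivative is not surjective to a null set. Applied to $F$ and to its restrictions to the hyperplanes in $W$, this shows that both sets are null. The vector $\fkc$ has a density and is independent of $F$, so $-\fkc$ almost surely avoids them.
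\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
We use induction on $n$. For $n=0$, the set $\Omega$ has at most one point and the empty product is $1$. Let $n\geq1$, and put
\[
\fkg':=(\fkg_1,\ldots,\fkg_{n-1}),\qquad\fkb_{n,j}:=\fkc_{n,0}+\fkc_{n,j}\,e^{\lambda_{n,j}}.
\]

First condition on $\fkg'$. By the implicit function theorem, the zeros of $\fkg'$ in $\Omega$ at which its derivative has rank $n-1$ form a curve $\Gamma$. (For $n=1$, this is $\Omega$ itself.) Almost surely every zero of $\fkg$ in $\Omega$ is regular, by Proposition~\ref{prop:generic}. Such a zero lies on $\Gamma$ and is a regular zero of $\fkg_n|_\Gamma$. The map $u:=(e^{\lambda_{n,j}})_j$ sends $\Gamma$ into $[0,1]^{m_n}$, so Proposition~\ref{prop:curve} applies. Averaging over $\fkg'$, we get
\begin{equation}\label{eq:replace}
\bbE\,\#\mcZ(\fkg,\Omega)\leq\sum_{j=1}^{m_n}\bbE\,\#\mcZ\bigl((\fkg',\fkb_{n,j}),\Omega\bigr).
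\end{equation}

In the $j$th summand, condition instead on $\fkq:=-\fkc_{n,0}/\fkc_{n,j}$, which is independent of $\fkg'$. The binomial $\fkb_{n,j}$ vanishes where $e^{\lambda_{n,j}}=\fkq$. If $\lambda_{n,j}$ is constant, this almost surely happens nowhere. Otherwise, a zero in $\Omega$ requires $0<\fkq\leq1$. This means that $\fkc_{n,0}$ and $\fkc_{n,j}$ have opposite signs and that $|\fkc_{n,0}|\leq|\fkc_{n,j}|$, which has probability $1/4$ by symmetry.

For such a $\fkq$, the zero set of $\fkb_{n,j}$ is the hyperplane $H=\{\lambda_{n,j}=\ln\fkq\}$. In affine coordinates on $H$, the restriction of $\fkg'$ is a system of the form \eqref{eq:normalized} in $n-1$ variables, with exponents that are non-positive on $\Omega\cap H$. By induction, it has on average at most $\prod_{k<n}(m_k/4)$ zeros there. So each of the $m_n$ summands in \eqref{eq:replace} is at most $\frac14\prod_{k<n}(m_k/4)$.
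\end{proof}

\section{Zeros of Random Fewnomials with Unimodal Coefficients}\label{sec:unimodal}

We use Khinchine's representation \cite[\S V.9]{feller}: a random variable with an even density that is non-increasing on $(0,\infty)$ has the law of a product $\fkr\fkc$, where $\fkr>0$ and $\fkc$ are independent and $\fkc$ is uniform on $[-1,1]$.

\begin{proof}[Proof of Theorem~\ref{theo:unimodal}]
Lemma~\ref{lem:twopoints} also holds when the $\fkc_j$ are independent and uniform on $[-1,1]$. To see this, condition on $\fkc_1,\ldots,\fkc_m$. The event $\fkh(y)\fkh(z)<0$ confines $\fkc_0$ to an interval of length $|\sum_j\fkc_j(y_j-z_j)|$, so its probability is at most $\sum_j\frac12|\fkc_j||y_j-z_j|$. The $j$th term of this sum is exactly the probability of $\fkb_j(y)\fkb_j(z)<0$, because $-\fkc_jy_j$ and $-\fkc_jz_j$ both lie in $[-1,1]$.

Outside that lemma, Sections~\ref{sec:comparison} and~\ref{sec:main} use only that the normalized coefficients are independent and share an even density. Hence \eqref{eq:simple} holds for coefficients $r_{k,\alpha}\fkc_{k,\alpha}$, with independent uniform $\fkc_{k,\alpha}$ and any constants $r_{k,\alpha}>0$. In the general case, represent the coefficients as $\fkr_{k,\alpha}\fkc_{k,\alpha}$ with all factors independent, and condition on the $\fkr_{k,\alpha}$.
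\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{akhiezerkazarnovskii}
D.~Akhiezer and B.~Kazarnovskii.
Average number of zeros and mixed symplectic volume of Finsler sets.
\emph{Geom. Funct. Anal.} 28 (2018). arXiv:1802.02741.

\bibitem{bihansottile}
F.~Bihan and F.~Sottile.
New fewnomial upper bounds from Gale dual polynomial systems.
\emph{Mosc. Math. J.} 7 (2007), 387--407.

\bibitem{briquelburgisser}
I.~Briquel and P.~B\"urgisser.
The real tau-conjecture is true on average.
\emph{Random Structures Algorithms} 57 (2020). arXiv:1806.00417.

\bibitem{burgisser}
P.~B\"urgisser.
Real zeros of mixed random fewnomial systems.
In \emph{Proceedings of ISSAC 2023}. ACM, 2023. arXiv:2301.00273.

\bibitem{BET}
P.~B\"urgisser, A.~A.~Erg\"ur and J.~Tonelli-Cueto.
On the number of real zeros of random fewnomials.
\emph{SIAM J. Appl. Algebra Geom.} 3 (2019). arXiv:1811.09425.

\bibitem{edelmankostlan}
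A.~Edelman and E.~Kostlan.
How many zeros of a random polynomial are real?
\emph{Bull. Amer. Math. Soc.} 32 (1995), 1--37.

\bibitem{erdosofford}
P.~Erd\H{o}s and A.~C.~Offord.
On the number of real roots of a random algebraic equation.
\emph{Proc. London Math. Soc.} (3) 6 (1956), 139--160.

\bibitem{ETT}
A.~A.~Erg\"ur, M.~L.~Telek and J.~Tonelli-Cueto.
On the number of real zeros of random sparse polynomial systems.
arXiv:2306.06784.

\bibitem{feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{khovanskii}
A.~G.~Khovanski\u{\i}.
\emph{Fewnomials}. Translations of Mathematical Monographs 88. American Mathematical Society, 1991.

\bibitem{malajovich}
G.~Malajovich.
On the expected number of real roots of polynomials and exponential sums.
\emph{J. Complexity} 76 (2023). arXiv:2204.06081.

\bibitem{milnor}
J.~W.~Milnor.
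\emph{Topology from the Differentiable Viewpoint}. Princeton University Press, 1997.

\end{thebibliography}
}

\end{document}
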